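\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\BP}{\mathbf P}
\newcommand{\BE}{\mathbf E}
\newcommand{\BR}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zbr}{\overline{\mathcal Z}^r}

\title[Processor Sharing with Impatience]{Processor Sharing with Impatience: General Fluid Limits and a Distribution-Free Error Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a processor sharing queue whose jobs leave when their deadlines expire. Gromoll, Robert and Zwart proved that it converges to a unique fluid limit when it is overloaded and the initial state satisfies a Lipschitz condition. We prove uniqueness and convergence for every initial measure, every load, and every input that obeys a law of large numbers. For Poisson arrivals of rate $\lambda$ and an empty initial state, we also determine the error. Up to time $t$, the largest distance between the queue length and its fluid approximation has mean at most $C\sqrt{\lambda t}$, with a Bernstein-type tail. The constant is absolute: it depends neither on the load nor on the joint law of service times and lead times. The order $\sqrt{\lambda t}$ is optimal.
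\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Processor Sharing and Impatience}
A processor sharing (PS) server divides its capacity equally among the jobs present. An impatient job leaves at its deadline if it has not been completed by then, and the service it has received is lost. With general distributions, such a queue is described by a measure valued process, and the basic tool for studying it is a fluid approximation.

For PS queues without impatience, the growth in overload was found by Jean-Marie and Robert~\cite{JR}. Measure valued fluid limits are due to Gromoll, Puha and Williams~\cite{GPW} at critical load, and to Puha, Stolyar and Williams~\cite{PSW} in overload.

Impatience was treated by Gromoll, Robert and Zwart~\cite{GRZ}. Their main result, Theorem~2.2 of the arXiv version, assumes renewal arrivals, a load $\rho>1$, and an initial measure $\zeta_0$ whose marginals have no finite atoms. It states that the scaled processes are tight and that their limit points solve a fluid equation. Uniqueness, and hence convergence, is obtained under the further condition
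\begin{equation}\label{lip}
\zeta_0([0,\infty]\times[y,y'])\le {\rm const}\cdot(y'-y),\qquad 0\le y<y'.
\end{equation}

Later work has enlarged the model while keeping conditions of this kind. Frolkova, Reed and Zwart~\cite{FRZ} study bandwidth sharing networks with rate constraints. They prove uniqueness when the initial state is zero or has a Lipschitz service time marginal. Loeser~\cite{Loeser} obtains the fluid limit of an overloaded multiclass PS queue with reneging, for nonzero initial states and Lipschitz marginals. Under additional smoothness and moment assumptions she also proves a diffusion limit, which gives the asymptotic size of the error for fixed data of that type. Nonasymptotic tail bounds for other queues with abandonment, in steady state, are given by Wang and Maguluri~\cite{WM}.

\subsection*{Results of the Paper}
The fluid model is shown to have exactly one solution for an arbitrary input measure (Theorem~\ref{t.unique}). The scaled queue converges to this solution as soon as the scaled input converges (Theorem~\ref{t.limit}). This removes Condition~\eqref{lip}, the overload assumption and the renewal assumption from the theorem of~\cite{GRZ}. Atoms are allowed too, at the unavoidable cost of a countable set of exceptional times. The proof starts from the maximal solution introduced in~\cite{GRZ}. Any other solution serves each job at least as fast, and this leaves no freedom because the maximal solution already uses the whole capacity.

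The second result is quantitative (Theorem~\ref{t.rate}). For a queue with Poisson arrivals that starts empty, the error of the fluid approximation is at most of the order of the fluctuations of the arrival process, with an absolute constant. No moment or smoothness condition is imposed, and the bound is uniform through the critical load. We know of no earlier bound of this type, even without impatience. This result is not proved here for other arrival processes.

Its proof places the queue between two reflected branching processes. The time change relating PS queues to branching processes is classical; see Grishechkin~\cite{Gri} and Lambert, Simatos and Zwart~\cite{LSZ}. Uniformity comes from a Fourier estimate for renewal equations, together with the concavity of the fluid solution.

\subsection*{Organization}
Section~\ref{s.model} contains the model and the statements. The fluid model is analyzed in Section~\ref{s.fluid}, and Section~\ref{s.ex} gives examples. The fluid limit is proved in Section~\ref{s.limit}. Section~\ref{s.osc} establishes an oscillation bound, from which the error bound is derived in Section~\ref{s.rate}.

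\section{Model Description and Results}\label{s.model}

\subsection{Stochastic model}
Let $J=(0,\infty]^2$. A \emph{job} is a point $(s,b,d)\in[0,\infty)\times J$, whose coordinates are its arrival time, service time and initial lead time. Initial jobs have $s=0$, and finitely many jobs arrive in each bounded interval. When $Z(t)$ jobs are present, each is served at rate $1/Z(t)$. A job leaves when it has received the amount $b$ of service or at time $s+d$, whichever comes first. The state $\mathcal Z(t)$ is the measure with a unit mass at the residual service time and residual lead time of each job present. Finite measures on $[0,\infty]^2$ carry the weak topology, with a compatible metric $\mathbf d$.

\subsection{Fluid scaling}
Consider a sequence of queues indexed by $r\to\infty$. Put $\Zbr(t)(F\times G)=r^{-1}\mathcal Z^r(rt)(F\times rG)$, and define the scaled input
\[
\mu^r=\frac1r\sum_{\text{jobs }(s,b,d)}\delta_{(s/r,\,b,\,d/r)}.
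\]
Convergence of inputs means vague convergence on $[0,\infty)\times[0,\infty]^2$.

The \emph{standard setting} is the following. The number $E^r(t)$ of arrivals in $(0,t]$ satisfies $E^r(rt)/r\to\lambda t$ in probability for each $t$. The pairs $(B_i^r,D_i^r/r)$ of the successive arrivals are i.i.d., and their law converges to the law $\vartheta$ of a $J$-valued pair $(B,D)$. Finally, $\Zbr(0)$ converges in probability to a finite measure $\zeta_0$ on $J$. The load is $\rho=\lambda\BE[B]$, which may be infinite. This setting contains that of~\cite{GRZ}.

\subsection{Fluid model}
An \emph{input} is a Borel measure $\mu$ on $[0,\infty)\times J$ with $\mu\{s\le t\}<\infty$ for all $t$. For a locally bounded Borel function $y\ge0$, let
\[
S_y(s,t)=\int_s^t\frac{{\rm d}v}{y(v)},\qquad\text{with } 1/0=\infty.
\]
A job is \emph{$y$-present} at time $t$ if $s\le t<s+d$ and $S_y(s,t)<b$. The $\mu$-mass of these jobs is denoted by $\Phi_\mu y(t)$. The operator $\Phi_\mu$ is order preserving. The service attained by a job and the total work done are
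\[
a^y_t=1_{\{s\le t\}}\min\{b,S_y(s,t\wedge(s+d))\},\qquad w^y(t)=\int a_t^y\dd\mu .
\]
By Tonelli's theorem, for $u\le t$,
\begin{equation}\label{work}
w^y(t)\ge w^y(u)+\int_u^t1_{\{y(v)>0\}}\frac{\Phi_\mu y(v)}{y(v)}\dd v,
\end{equation}
with equality if $S_y(s,t)<\infty$ for almost every job with $s\le t$.

\begin{defn}
A \emph{fluid solution} for $\mu$ is a function $z$ such that $z=\Phi_\mu z$ and $w^z$ is finite and $1$-Lipschitz. Its state $\zeta(t)$ is the image of $\mu$, restricted to the jobs $z$-present at $t$, under the map $(s,b,d)\mapsto(b-S_z(s,t),s+d-t)$.
\end{defn}

The condition on $w^z$ says that the server has unit capacity. Note that $Z^r(r\,\cdot)/r$ is a fluid solution for $\mu^r$, with state $\Zbr$.

In the standard setting the relevant input is $\mu=\delta_0\otimes\zeta_0+\lambda\dd s\otimes\vartheta$, and $z=\Phi_\mu z$ is the fluid equation of~\cite{GRZ}. There, solutions are required to be continuous, with $\inf_{t>a}z(t)>0$ for all $a>0$. Such a solution has $w^z(t)=t$ by~\eqref{work}, so it is a fluid solution in the present sense.

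\subsection{Main results}

\begin{thm}\label{t.unique}
Every input has exactly one fluid solution.
\end{thm}

\begin{thm}\label{t.limit}
{\rm(i)} Suppose that $\mu^r$ converges in probability to a deterministic input $\mu$, with fluid solution $z$ and state $\zeta$. There is a countable set $\mathcal N$ such that, for every compact $H\subset[0,\infty)\setminus\mathcal N$,
\[
\sup_{t\in H}\mathbf d\bigl(\Zbr(t),\zeta(t)\bigr)\to0\quad\text{in probability}.
\]
{\rm(ii)} In the standard setting this holds for all $(\lambda,\vartheta,\zeta_0)$, with
\[
\mathcal N=\bigl\{t>0:\ \zeta_0\{(b,d): d=t\text{ or }b=S_z(0,t)<\infty\}>0\bigr\}.
\]
In particular, if the marginals of $\zeta_0$ have no finite atoms, then $\zeta$ is continuous and $\Zbr$ converges in distribution to $\zeta$ in the Skorohod $J_1$-topology.
\end{thm}

\begin{thm}\label{t.rate}
There are absolute constants $C,c>0$ with the following property. Let the queue start empty, and let the jobs form a Poisson process with intensity $\lambda\dd s\otimes\vartheta$, where $\lambda>0$ and $\vartheta$ is any probability measure on $J$. Let $z$ be the fluid solution for this intensity. Then, for all $t,x>0$,
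\[
\BP\Bigl(\sup_{s\le t}|Z(s)-z(s)|>x\Bigr)\le C\exp\Bigl(-\frac{c\,x^2}{\lambda t+x}\Bigr),
\qquad
\BE\sup_{s\le t}|Z(s)-z(s)|\le C\sqrt{\lambda t}.
\]
\end{thm}

If lead times are multiplied by $r$, the fluid solution becomes $rz(\cdot/r)$. The theorem then gives $\BE\sup_{s\le t}|Z^r(rs)/r-z(s)|\le C\sqrt{\lambda t/r}$ for every $r$.

\section{Properties of the Fluid Model}\label{s.fluid}

\subsection{The maximal solution}
The following construction adapts Proposition~3.4 of~\cite{GRZ}. A vanishing constant is added at each step in order to keep track of the capacity.

\begin{prop}\label{p.max}
Every input has a fluid solution $z$ such that $y\le z$ whenever $y\le\Phi_\mu y$.
\end{prop}

\begin{proof}
Let $z^{(0)}(t)=\mu\{s\le t\}+1$ and $z^{(i+1)}=\Phi_\mu z^{(i)}+2^{-i-1}$. This sequence decreases to a limit $z^*$. Since $z^{(i)}\ge2^{-i}$ and $\Phi_\mu z^{(i)}\le z^{(i)}$, the equality case of~\eqref{work} shows that $w^{z^{(i)}}$ is $1$-Lipschitz. By monotone convergence, so is $w^{z^*}$.

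Now $z^*(t)$ is the mass of the jobs that are $z^{(i)}$-present at $t$ for all $i$. These include the $z^*$-present jobs, and the others satisfy $S_{z^*}(s,t)=b$. Among the latter, those with $b=\infty$ form a null set, because $w^{z^*}(t)<\infty$. For a given job with $b<\infty$, the equality holds for at most one $t$. Hence $z^*=\Phi_\mu z^*$ almost everywhere, and $z=\Phi_\mu z^*$ is a fluid solution.

If $y\le\Phi_\mu y$, then $y\le z^{(i)}$ for all $i$ by induction, and so $y\le\Phi_\mu y\le\Phi_\mu z^*=z$.
\end{proof}

\subsection{Stability and uniqueness}\label{s.stab}
Let $\mu^r\to\mu$ be deterministic inputs. Let $z^r$ be any fluid solution for $\mu^r$, and let $z$ be the maximal solution for $\mu$. Fix a horizon $t_0$ with $\mu\{s=t_0\}=0$ and discard the jobs with $s>t_0$. The case where $\mu$ then vanishes is trivial and is left aside.

By Skorohod's representation theorem, there are a finite measure $\pi$, constants $c_r\to1$, and maps $(s^r,b^r,d^r)\to(s,b,d)$ converging pointwise, which carry $c_r\pi$ to $\mu^r$ and $\pi$ to $\mu$. Write $a_t^r$ for the service attained by $(s^r,b^r,d^r)$ under $z^r$, and $a_t$ for that attained by $(s,b,d)$ under $z$.

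\begin{lem}\label{l.stab}
Let $t^r\to t<t_0$. Then $\liminf_rS_{z^r}(s^r,t^r)\ge S_z(s,t)$ on $\{s<t\}$, and $a^r_{t^r}\to a_t$ in $\pi$-measure on $\{s+d>t\}$.
\end{lem}

\begin{proof}
We first show that $\limsup_r z^r\le z^{(i)}$ almost everywhere on $[0,t_0]$, for every $i$. This is clear for $i=0$. Suppose it holds for $i$. By Fatou's lemma, if $(s^r,b^r,d^r)$ is $z^r$-present at $v$ for infinitely many $r$, then $s\le v\le s+d$ and $S_{z^{(i)}}(s,v)\le b$. Apart from at most two values of $v$, the job $(s,b,d)$ is then $z^{(i)}$-present at $v$. Hence $\limsup_rz^r\le\Phi_\mu z^{(i)}\le z^{(i+1)}$ almost everywhere.

It follows that $\limsup_rz^r\le z$ almost everywhere. Fatou's lemma gives the first assertion, and also
\begin{equation}\label{liminf}
\liminf_ra_t^r\ge a_t .
\end{equation}
Since $\int|a^r_{t^r}-a_t^r|\dd\pi\le|t^r-t|/c_r$, it remains to bound $a_t^r$ from above.

Let $O=\{0\}\cup\{v\le t:z(v)=0\}$, let $\tau=\sup O$, and take $u\in O$. Then
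\begin{equation}\label{limsup}
\limsup_ra_u^r\le a_u\quad\text{almost everywhere on }\{s+d>u\}.
\end{equation}
Indeed, both sides vanish if $u=0$ or $s>u$. Otherwise $z(u)=0$, which forces $a_u=b$ almost everywhere on $\{s\le u<s+d\}$.

Put $f_r=a_t^r-a_u^r\ge0$ and $f=a_t-a_u$. We have $\liminf_rf_r\ge f$, by~\eqref{liminf} and~\eqref{limsup} on $\{s+d>u\}$, and because $f=0$ elsewhere. By dominated convergence, $\int(f-f_r)^+\dd\pi\to0$. The capacity constraint gives $\int f_r\dd\pi\le(t-u)/c_r$. On the other hand $z>0$ on $(\tau,t]$, so~\eqref{work} gives $\int f\dd\pi\ge t-\tau$. Therefore
\[
\limsup_r\int(f_r-f)^+\dd\pi\le\tau-u .
\]
Together with~\eqref{limsup}, this yields
\[
\limsup_r\pi\{a_t^r>a_t+\eps,\ s+d>t\}\le2(\tau-u)/\eps
\]
for every $\eps>0$. Let $u$ tend to $\tau$ in $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.unique}]
Let $y$ be a fluid solution. Apply Lemma~\ref{l.stab} with $\mu^r=\pi=\mu$, the identity maps, and $z^r=y$. It gives $a^y_t=a^z_t$ almost everywhere on $\{s\le t<s+d\}$. On this set a job is present exactly when its attained service is less than $b$. Hence $y(t)=z(t)$.
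\end{proof}

\subsection{The solution starting from zero}
In this subsection $\mu=\lambda\dd s\otimes\vartheta$. Let $A_t^y(x)$ be the length of $\{s\in[0,t]:S_y(s,t)<x\}$. Then
\begin{equation}\label{age}
\Phi_\mu y(t)=\lambda\BE\min\{A^y_t(B),D\}.
\end{equation}

\begin{prop}\label{p.concave}
The fluid solution $z$ is concave and nondecreasing, and $z(t)\le\lambda t$. It vanishes if $\rho\le1$, and it is positive on $(0,\infty)$ if $\rho>1$.
\end{prop}

\begin{proof}
Let $y$ be concave and nondecreasing, with $y(0)>0$. As long as $S_y(0,t)\le x$ we have $A^y_t(x)=t$. Afterwards $A_t^y(x)=t-s(t)$, where $S_y(s(t),t)=x$ and so $s'(t)=y(s(t))/y(t)\in(0,1]$. The logarithmic derivative of this ratio is $(y'(s(t))-y'(t))/y(t)\ge0$ almost everywhere. Thus $t\mapsto A_t^y(x)$ is concave and nondecreasing, and by~\eqref{age} so is $\Phi_\mu y$.

All the functions $z^{(i)}$ of Proposition~\ref{p.max} therefore have these two properties. Their limit $z^*$ equals $z$ everywhere, since for this input $\mu\{S_{z^*}(s,t)=b<\infty\}=0$ for each $t$. Finally, $\Phi_\mu0=0$ and $w^0(t)=\rho t$, so $0$ is the fluid solution if and only if $\rho\le1$.
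\end{proof}

Put $f_p(x)=\int_0^xe^{-pv}\dd v$. This function increases with $x$ and decreases with $p$.

\begin{lem}\label{l.size}
Let $\lambda=1$ and $n>0$.
\begin{enumerate}
\item[(i)] If $\tau>0$ and $z(\tau)\le n$, then $\BE f_{n/\tau}(\min\{B,D/n\})\le1$.
\item[(ii)] If $z(\tau_2)=2n$, $z(\tau_3)=3n$ and $p=n/(2\tau_3)$, then $\BE f_p(\min\{B,D/n,1/p\})\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is clear if $\rho\le1$. Otherwise, by monotonicity in $n$, we may take $n=z(\tau)$. Concavity gives $z(s)\ge ns/\tau$ on $[0,\tau]$, whence $A_\tau^z(x)\ge nf_{n/\tau}(x)$. Also $D\ge nf_{n/\tau}(D/n)$. Insert these bounds in~\eqref{age}.

(ii) Concavity gives $z(\tau_2-a)\le2n-2pa$ for $0\le a\le\tau_2$, whence $A^z_{\tau_2}(x)\le2nf_{2p}(x)$. By~\eqref{age}, $\BE\min\{f_{2p}(B),D/(2n)\}\ge1$. Let $X=\min\{B,D/n,1/p\}$. If $X=B$, then $f_p(X)\ge f_{2p}(B)$. Otherwise $f_p(X)\ge X/2=\min\{D/(2n),1/(2p)\}$, and $1/(2p)\ge f_{2p}(B)$.
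\end{proof}

\section{Examples}\label{s.ex}

\subsection{Singular initial states}
Let $\zeta_0$ be the law of $(X,X)$, where $X$ has the Cantor distribution. Neither marginal is Lipschitz, so the uniqueness conditions of~\cite{GRZ,FRZ,Loeser} all fail. Theorem~\ref{t.limit} gives convergence in the $J_1$-topology, for any $\lambda$ and $\vartheta$.

The set $\mathcal N$ cannot be dropped when there are atoms. Take no arrivals and $r$ initial jobs, with infinite service times and independent lead times uniform on $[r,r+1]$. Then $z=1_{[0,1)}$, whereas $Z^r(r)/r=1$. The scaled queue length has jumps of size $1/r$, so it does not converge in the $J_1$-topology either.

\subsection{Sharpness of the error bound}
If $B=\infty$ and $D>t$, then on $[0,t]$ the queue length is a Poisson process and $z(s)=\lambda s$. By the central limit theorem, neither the scale $\sqrt{\lambda t}$ in Theorem~\ref{t.rate} nor the Gaussian decay on that scale can be improved.

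The theorem does not extend to arbitrary initial states. Let $\lambda=1$ and $B=D=\infty$, and add $n$ initial jobs with $(b,d)=(1/n,\infty)$ to both the queue and the fluid input. Then $S_z(0,1)<1/n$, so $z(1)=n+1$. But with probability $e^{-1}$ there is no arrival in $[0,1]$, and then $Z(1)=0$.

\section{Convergence to the Fluid Limit}\label{s.limit}

\begin{proof}[Proof of Theorem~\ref{t.limit}]
(i) Call $t$ an \emph{event time} of a job if $t=s$, or $t=s+d$, or $t>s$ and $S_z(s,t)=b<\infty$. Each job has at most three event times. Hence the set $\mathcal N$ of times that are event times for a positive mass of jobs is countable.

By passing to almost surely convergent subsequences, we may assume that the $\mu^r$ are deterministic, and use the representation of Section~\ref{s.stab}. Let $t^r\to t\notin\mathcal N$. Since $a_t<\infty$ almost everywhere, almost every job satisfies one of
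\[
s>t;\qquad s+d<t;\qquad s<t<s+d,\ S_z(s,t)>b;\qquad s<t<s+d,\ a_t<b .
\]
In the first three cases the job $(s^r,b^r,d^r)$ is absent at time $t^r$ for large $r$; for the third, use the first assertion of Lemma~\ref{l.stab}. In the fourth case, the lemma shows that every subsequence has a further subsequence along which $a^r_{t^r}\to a_t$ almost everywhere. Along it the job is eventually present, and its residual times converge to $(b-a_t,s+d-t)$. By dominated convergence,
\begin{equation}\label{cc}
\Zbr(t^r)\to\zeta(t).
\end{equation}
The same argument with $\mu^r=\mu$ gives $\zeta(t^r)\to\zeta(t)$. As the sequence $t^r$ is arbitrary, the convergence is uniform on compact sets disjoint from $\mathcal N$.

(ii) Let $f\ge0$ be continuous on $[0,\infty]^2$. By Chebyshev's inequality and monotonicity in $v$, the sums $r^{-1}\sum_{i\le rv}f(B_i^r,D_i^r/r)$ converge in probability to $v\int f\dd\vartheta$, locally uniformly in $v$. Substituting $v=E^r(rt)/r$ shows that $\mu^r\to\delta_0\otimes\zeta_0+\lambda\dd s\otimes\vartheta$.

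For fixed $(t,b,d)$, the time $t$ is an event time for at most three values of $s$. So only initial jobs contribute to $\mathcal N$, and it remains to prove~\eqref{cc} for $t=0$. Here we may also assume that $\mu^r\{s=0\}\to\mu\{s=0\}$. Since $\limsup_r1_{\{s^r=0\}}\le1_{\{s=0\}}$, it follows that $1_{\{s^r=0\}}\to1_{\{s=0\}}$ in $\pi$-measure. The jobs with $s=0$ can thus be treated as in the fourth case above.
\end{proof}

\section{An Oscillation Bound}\label{s.osc}

We turn to Theorem~\ref{t.rate}. Multiplying all times by $\lambda$ reduces it to the case $\lambda=1$, which is assumed from now on. Let $N$ be the Poisson process of jobs. For a predictable function $f(s,j)$, with $j=(b,d)$, write
\[
I(f)=\int f\,\bigl({\rm d}N-{\rm d}s\dd\vartheta\bigr),\qquad [f]=\int f^2\dd s\dd\vartheta,\qquad I^*(f)=\sup_t|I(f1_{\{s\le t\}})|.
\]

\subsection{A martingale inequality}
We use Freedman's inequality~\cite{Fre} in continuous time~\cite[Appendix~B]{SW}: if $|f|\le a$ and $[f]\le q$, then $\BP(I^*(f)\ge x)\le2\exp(-x^2/(2q+2ax/3))$.

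\begin{lem}\label{l.mart}
Let $(f_i)$ be a countable family with $|f_i|\le a$, $[f_i]\le q$ and $\sum_i\BE[f_i]\le R$. If $ax\le q\le x^2/3$, then
\[
\BP\Bigl(\sup_iI^*(f_i)>x\Bigr)\le18Rx^{-2}e^{-x^2/(20q)}.
\]
\end{lem}

\begin{proof}
By Doob's inequality, the $i$th martingale leaves $[-x/3,x/3]$ with probability at most $9\BE[f_i]/x^2$. At that time its modulus is at most $2x/3$, since $a\le x/3$. By Freedman's inequality, the conditional probability that it then moves by a further $x/3$ is at most $2e^{-x^2/(20q)}$. Sum over $i$.
\end{proof}

\subsection{A renewal estimate}\label{s.ren}
Let $L\ge1$, and let $\beta:J\to(0,L]$ be a Borel function, viewed as a random variable under $\vartheta$. Suppose that
\begin{equation}\label{malthus}
\BE f_p(\beta)=1\quad\text{for some }p\in[0,1/L].
\end{equation}
In particular $\BE\beta\ge1$. Define kernels, vanishing for $x<0$, by
\[
k(x)=\BP(\beta>x),\qquad k_p(x)=\BE\bigl(e^{-p(\beta-x)}1_{\{\beta>x\}}\bigr),\qquad \bar k(x)=\int_x^\infty k_p(v)\dd v .
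\]
Then $k_p$ is a probability density on $[0,L]$ of total variation at most $2$. Moreover $k_p\le k\le1$ and $k-k_p=p\bar k$. (The kernel $k_p$ is the classical ladder height density of a compound Poisson process with drift.)

Let $W$ be the distribution function of the renewal measure $\sum_{i\ge0}k_p^{*i}$. For $h>0$ put $g_h=W(\cdot+h)-W$. The renewal measure of an interval of length $1/2$ is at most $W(1/2)\le\sum_i2^{-i}$, so $0\le g_h\le2+4h$.

\begin{lem}\label{l.fourier}
For an absolute constant $C$,
\[
\BE\sup_{|v|\le\beta}\int_\BR\bigl(g_h(x+v)-g_h(x)\bigr)^2\dd x\le Ch .
\]
\end{lem}

\begin{proof}
Let $\omega>0$ and $0<b\le L$. For an absolute $c>0$,
\[
\int_0^be^{-p(b-x)}\bigl(1-\cos\omega x+\tfrac18\sin\omega x\bigr)\dd x\ge c\,b\min\{\omega b,1\}.
\]
Indeed, the exponential lies in $[e^{-1},1]$. If $\omega b\le\pi$, the bracket is at least a constant times $\omega x$. If $\omega b>\pi$, the integral is at least $e^{-1}(1-1/\pi)b-b/8\ge b/8$. Taking $b=\beta$ and averaging, we see that the Fourier transform of $k_p$ satisfies
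\[
|1-\hat k_p(\omega)|\ge c'\chi(\omega),\qquad\text{where }\chi(\omega)=\BE\bigl(\beta\min\{\omega\beta,1\}\bigr).
\]
Since $\BE(\beta1_{\{\beta\ge1/2\}})\ge1/2$, we have $\chi(\omega)\ge\frac12\min\{\omega/2,1\}$. Consequently
\begin{equation}\label{mult}
\BE\min\{\omega\beta,1\}^2\le\min\{\omega\chi(\omega),1\}\le4\chi(\omega)^2\le C|1-\hat k_p(\omega)|^2 .
\end{equation}

Apply Plancherel's formula with the finite measure $\sum_i\theta^ik_p^{*i}$, $\theta<1$, in place of the renewal measure. Use $|1-\theta\hat k_p|\ge\theta|1-\hat k_p|$, and let $\theta\uparrow1$. By Fatou's lemma, for $|v|\le\beta$,
\[
\int_\BR\bigl(g_h(x+v)-g_h(x)\bigr)^2\dd x\le\frac2\pi\int_\BR\frac{|e^{i\omega h}-1|^2}{\omega^2}\,\frac{\min\{|\omega|\beta,1\}^2}{|1-\hat k_p(\omega)|^2}\dd\omega .
\]
The lemma follows from~\eqref{mult} and $\int|e^{i\omega h}-1|^2\omega^{-2}\dd\omega=2\pi h$.
\end{proof}

\subsection{Renewal equations driven by noise}
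Let $n>0$ and $K\ge1$. An \emph{interval system} for $(n,L,\beta)$ consists of a predictable set $P\subset[0,KnL]\times J$ and predictable functions $v_-,v_+$ on $P$ such that
\begin{itemize}
\item $-L\le v_-\le v_+\le v_-+\beta$;
\item for each $j$, the images of Lebesgue measure on $\{s:(s,j)\in P\}$ under $v_-(\cdot,j)$ and $v_+(\cdot,j)$ have densities at most $Kn$.
\end{itemize}
Its \emph{noise} is $M(\sigma)=I(1_P1_{\{v_-\le\sigma<v_+\}})$, $\sigma\in\BR$. In the rest of this section, $C$ and $c$ are positive constants that depend only on $K$ and may change from line to line.

\begin{prop}\label{p.noise}
Assume~\eqref{malthus}, and let $\xi$ be the solution of $\xi=M+k_p*\xi$ that vanishes on $(-\infty,-L)$. For $0<x\le n$,
\[
\BP\Bigl(\sup_{\sigma\le L}|\xi(\sigma)|>x\Bigr)\le Ce^{-cx^2/(nL)}.
\]
If $v_-$ is a nondecreasing function of $s$ alone, the supremum may be taken over $\BR$.
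\end{prop}

\begin{proof}
It suffices to prove the bound with threshold $Cx$, and when $x^2/(nL)$ exceeds a large constant. We have $\xi(\sigma)=I(1_P(W(\sigma-v_-)-W(\sigma-v_+)))$, so $\xi$ is almost surely bounded. Also
\[
\xi(\sigma+h)-\xi(\sigma)=I(F_{\sigma,h}),\qquad F_{\sigma,h}=1_P\bigl(g_h(\sigma-v_-)-g_h(\sigma-v_+)\bigr).
\]

\emph{Variance bounds.} Let $Q_b(y)=b^{-1}\int_{-b}^b(g_h(y+v)-g_h(y))^2\dd v$. If $y-b\le y'\le y$, then comparing both values with $g_h(y'')$ and averaging over $y''\in[y-b,y]$ gives
\[
(g_h(y)-g_h(y'))^2\le2Q_b(y)+2Q_b(y').
\]
Use this with $b=\beta$, then the density bounds and Lemma~\ref{l.fourier}. This gives the first of the inequalities
\begin{equation}\label{var}
[F_{\sigma,h}]\le Cnh,\qquad\int_\BR[F_{\sigma,h}]\dd\sigma\le CnLh .
\end{equation}
The second follows directly from Lemma~\ref{l.fourier} and Fubini's theorem.

\emph{Chaining.} Let $h_l=2^{-l}L$, and let $l_*$ be the first $l$ with $h_l\le x/(8n)$. Then $h_{l_*}\le1/8$, and $x\le16nh_l$ for $l\le l_*$. Let $G_l=\alpha+h_l\mathbb Z$, where $\alpha$ is uniform on $[0,L)$ and independent of $N$. By~\eqref{var},
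\[
\BE\sum_{\sigma\in G_l}[F_{\sigma,h_l}]\le CnL .
\]
Since $(2+4h_l)x\le36nh_l$, Lemma~\ref{l.mart} applies with $q=Cnh_l$ and threshold $2^{-l/3}x$. The probability that, for some $l\le l_*$, an increment of $\xi$ between neighbors of $G_l$ exceeds this threshold is thus at most
\[
\sum_{l\ge0}C\,2^{2l/3}\exp\bigl(-c2^{l/3}x^2/(nL)\bigr)\le Ce^{-cx^2/(nL)}.
\]
Outside this event, the values of $\xi$ at any two points of $G_{l_*}$ within distance $2L$ differ by at most $Cx$.

\emph{Inside a cell.} Apply Lemma~\ref{l.mart}, with $q=R=2KnL$, to the functions $1_P1_{\{v_\pm\in(\sigma,\sigma+h_{l_*}]\}}$, $\sigma\in G_{l_*}$. Their compensators are at most $Knh_{l_*}\le Kx$. So, outside an event of probability $Ce^{-cx^2/(nL)}$, each cell of $G_{l_*}$ contains at most $Cx$ endpoints, and $M$ oscillates by at most $Cx$ on it.

Let $\Omega=\sup\{|\xi(\sigma)-\xi(\sigma')|:|\sigma-\sigma'|\le L\}$. Two translates of $k_p$ at distance $h$ have the same integral and differ by at most $2h$ in $L^1$. Hence, on a cell, $k_p*\xi$ stays within $2h_{l_*}\Omega\le\Omega/4$ of its value at the left endpoint. Altogether $\Omega\le Cx+\Omega/2$, so $\Omega\le Cx$. As $\sup_{\sigma\le L}|\xi(\sigma)|\le3\Omega$, the first assertion is proved.

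\emph{The whole line.} Let $m=\int\bar k$. Then $m\ge\BE\beta^2/(2e)\ge1/(2e)$. Since $|\xi-m^{-1}\bar k*\xi|\le\Omega$, it suffices to bound $m^{-1}\bar k*\xi$ on $G_0$. Integrating the equation for $\xi$ gives
\[
\bar k*\xi(\sigma)=\int_{-\infty}^\sigma M
=I\bigl(1_P1_{\{v_-\le\sigma\}}(v_+-v_-)\bigr)-I\bigl(1_P1_{\{v_-\le\sigma<v_+\}}(v_+-\sigma)\bigr).
\]
When $v_-$ is a nondecreasing function of $s$, the first term is bounded by $I^*(1_P(v_+-v_-))$. In the second, each job contributes for at most one $\sigma\in G_0$. After division by $m$, the function $1_P(v_+-v_-)$ and the integrands of the second terms are bounded by $2eL$, and their brackets add up to at most $2KnL\,\BE\beta^2/m^2\le CnL$. Apply Lemma~\ref{l.mart} with $q=R=CnL$.
\end{proof}

In the next statement, Condition~\eqref{malthus} is replaced by an inequality.

\begin{cor}\label{c.gron}
Suppose that $\BE f_{1/L}(\beta)\le1$, and let $0<x\le n$. Outside an event of probability at most $Ce^{-cx^2/(nL)}$, the following holds for all $a\ge0$, $\ell\le L$ and $\eps=\pm1$. If $\Delta\ge0$ is a bounded Borel function that vanishes on $(-\infty,0)$ and satisfies
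\[
\Delta\le\max\{a,\ k*\Delta+\eps M\}\quad\text{on }[0,\ell),
\]
then $\Delta\le8a+x$ on $[0,\ell)$.
\end{cor}

\begin{proof}
If $\BE\beta<1$, replace $\beta$ by $\beta\vee b_0$, where $b_0\le1$ is chosen to make the mean equal to $1$. All hypotheses are preserved. We may thus assume~\eqref{malthus}, by continuity in $p$.

Let $\eta=\sup_{\sigma\le L}|\xi(\sigma)|$ and $U=\Delta-\eps\xi+\eta$, so that $\Delta\le U\le\Delta+2\eta$. At a point where $\Delta>a$,
\[
U\le k_p*U+(k-k_p)*\Delta\le k*U .
\]
At all other points $U\le a+2\eta$. By~\eqref{malthus}, the function $G(\sigma)=(a+2\eta)e^{p(\sigma+L)}$ satisfies $k*G=G$. Hence $(U-G)^+$ vanishes on $[-L,0)$ and is at most $k*(U-G)^+$ on $[0,\ell)$. It is zero by Gronwall's lemma. Thus $\Delta\le e^2(a+2\eta)$, and Proposition~\ref{p.noise} with $x/16$ in place of $x$ completes the proof.
\end{proof}

\section{The Error Bound}\label{s.rate}

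Write $\Phi=\Phi_N$, so that $Z=\Phi Z=\Phi(Z\vee1)$. All interval systems below have an absolute constant $K$, so $C$ and $c$ are absolute. The queue is first controlled until the fluid solution reaches a given level, and the bounds are then propagated in short steps.

\subsection{Comparison systems}

\begin{lem}\label{l.comp}
Let $y_1,y_2\ge0$ be bounded Borel functions on $[0,t)$, with $\inf y_2>0$. Suppose that, at each time, $\Phi y_1\le\Phi y_2$ implies $y_1\le y_2$. Then $\Phi y_1\le\Phi y_2$ and $y_1\le y_2$ on $[0,t)$.
\end{lem}

\begin{proof}
Otherwise some job is $y_1$-present at a time $t_*<t$ with $S_{y_2}(s,t_*)=b$. Among the finitely many such jobs, choose one with the smallest $t_*$. Before $t_*$, every $y_1$-present job is $y_2$-present, so $y_1\le y_2$ on $[0,t_*)$. Then $S_{y_1}(s,t_*)\ge b$, a contradiction.
\end{proof}

The lemma will be applied to the pairs $(Z,y)$ and $(y,Z\vee1)$, with $y$ constructed as follows. A \emph{clock} $T(\sigma)=T(0)+\int_0^\sigma V$ gives a job arriving at time $s$ the \emph{entry level} $u=T^{-1}(s)$. The \emph{exit level} of the job is a prescribed function of $(u,b,d)$, larger than $u$. Let $Y(\sigma)$ be the number of jobs with entry level at most $\sigma$ and exit level larger than $\sigma$. For $\sigma\ge0$, let $V(\sigma)$ be $Y(\sigma)$ \emph{clipped} to a prescribed interval of $(0,\infty)$, that is, the point of the interval nearest to $Y(\sigma)$.

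These rules determine $V$ from one jump of $Y$ to the next. The process $T^{-1}$ is continuous and adapted, hence predictable. Put $y=V\circ T^{-1}$. Then $S_y(T(u),T(\sigma))=\sigma-u$, so a job with entry level $u\le\sigma$ is $y$-present at $T(\sigma)$ if and only if
\begin{equation}\label{present}
\sigma-u<b\quad\text{and}\quad T(\sigma)-T(u)<d .
\end{equation}

\subsection{Starting from zero}
In the next two proofs, $T(0)=0$, the exit level is $u+\beta$, and $V$ and $T$ are extended by zero to $\sigma<0$. With $P=[0,t)\times J$, $v_-=u$ and $v_+=u+\beta$, we then have $Y=k*V+M$ as long as $T<t$.

\begin{lem}\label{l.up}
If $z(\tau)\le n\le\tau$ and $n>0$, then $Z\le9n$ on $[0,\tau)$, outside an event of probability at most $Ce^{-cn^2/\tau}$.
\end{lem}

\begin{proof}
Take $L=\tau/n$ and $\beta=\min\{b,d/n,L\}$, and clip to $[n,10n]$. With $P=[0,\tau)\times J$ we get an interval system. Let $\ell=T^{-1}(\tau)\le L$. On $[0,\ell)$ we have $V\le\max\{n,k*V+M\}$. By Lemma~\ref{l.size}(i) and Corollary~\ref{c.gron} with $a=x=n$, we have $V\le9n$ there, outside an event of the stated probability. In that case $V\ge Y$.

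Since $V\ge n$, Condition~\eqref{present} with $\sigma<\ell$ implies $\sigma-u<\beta$. Thus $\Phi y\le Y\circ T^{-1}\le y$ on $[0,\tau)$, and Lemma~\ref{l.comp} gives $Z\le y\le9n$.
\end{proof}

\begin{lem}\label{l.low}
Suppose that $z(\tau_3)=3n$ and $1\le x\le n$. Then $Z\ge n-2x$ on $[2\tau_3,3\tau_3)$, outside an event of probability at most $Ce^{-cx^2/\tau_3}$.
\end{lem}

\begin{proof}
Let $p=n/(2\tau_3)$ and $L=1/p\ge6$. By Lemma~\ref{l.size}(ii), there is $\theta\in(0,1]$ such that $\beta=\theta\min\{b,d/n,L\}$ satisfies~\eqref{malthus}. Clip to $[1,n]$. Since $V\le n$, every job counted by $Y$ satisfies~\eqref{present}. Hence $y\le(\Phi y)\vee1$, and Lemma~\ref{l.comp} gives $y\le Z\vee1$.

Take $P=[0,3\tau_3)\times J$. By the last assertion of Proposition~\ref{p.noise}, we may assume that $|\xi|\le x/2$ on $\BR$. Fix $\sigma_0\ge0$ with $T(\sigma_0)<3\tau_3$, and let
\[
U=V-\xi-pT,\qquad a=\min\{0,\ n-x/2-pT(\sigma_0)\}.
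\]
Note that $(k-k_p)*V=p\bar k*V=p(T-k_p*T)$. At a point of $[0,\sigma_0]$ where $V<n$, we have $V\ge k*V+M$, which is the same as $U\ge k_p*U$. At a point where $V=n$, we have $U\ge a$. Also $U=0$ on $(-\infty,0)$.

Therefore $(a-U)^+\le k_p*(a-U)^+$ on $[0,\sigma_0]$, and $U(\sigma_0)\ge a$ by Gronwall's lemma. This gives $y(s)\ge\min\{ps,n\}-x$ for $s<3\tau_3$. Finally $ps\ge n$ for $s\ge2\tau_3$, and $Z\ge y-1$.
\end{proof}

\subsection{Propagation}
Assume that $\rho>1$, and put $z=0$ on $(-\infty,0)$. For given $\tau>0$ and $\kappa\ge1/2$, define
\[
z_\kappa(s)=\kappa z\bigl(\tau+(s-\tau)/\kappa\bigr).
\]

\begin{lem}\label{l.step}
Let $\kappa\in[1/2,26]$, $0<x\le z(\tau)/5$ and $s_0\ge0$. Outside an event of probability at most $Ce^{-cx^2/\tau}$, the following hold.
\begin{enumerate}
\item[(i)] If $\kappa>1$ and $Z\le z_\kappa$ on $[0,\tau)$, then $Z\le z_\kappa+x$ on $[\tau,9\tau/8)$.
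\item[(ii)] If $\kappa<1$ and $Z(s_0+\cdot)\ge z_\kappa$ on $[0,\tau)$, then $Z(s_0+\cdot)\ge z_\kappa-x$ on $[\tau,9\tau/8)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n=z(\tau)$, $L=\tau/n\ge1$ and $\beta=\min\{b,d/n,L\}$. Let $\varphi$ solve $\varphi'=z(\varphi)$ with $\varphi(0)=\tau$. Since $0<z(s)\le s$, it maps $\BR$ onto $(0,\infty)$. The function $\tilde z=\varphi'$ is nondecreasing, with $\tilde z(0)=n$. As $z(s)\le s/L$ for $s\ge\tau$, we have $\tilde z\le e^2n$ on $(-\infty,2L]$. Take as exit level
\[
\psi(u)=\min\{u+b,\ \varphi^{-1}(\varphi(u)+d)\}.
\]
The fluid equation then reads
\begin{equation}\label{linear}
\tilde z(\sigma)=\int_{-\infty}^\sigma\vartheta\{\psi(u)>\sigma\}\,\tilde z(u)\dd u .
\end{equation}

\emph{The clock.} Suppose first that $s_0=0$. Put $T(0)=\tau$, and $V=\kappa\tilde z$ on $(-\infty,0)$. For $\sigma\ge0$, clip to $[\kappa\tilde z,\kappa\tilde z+n/4]$ in case~(i), and to $[\kappa\tilde z-n/4,\kappa\tilde z]$ in case~(ii). In case~(ii), jobs that arrive up to time $T(-\infty)=(1-\kappa)\tau$ are ignored, and $y=0$ until then. In both cases $y=z_\kappa$ on $[0,\tau)$. Also $T(L/2)\ge9\tau/8$, because $V\ge n/4$ on $[0,\infty)$.

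\emph{The interval system.} Let $P$ consist of the $(s,j)$ with $u<L/2$ and $\psi(u)>0$. On $P$ we have $s\le C\tau$. Define
\[
(v_-,v_+)=\begin{cases}\bigl(u,\ \psi(u)\wedge(u+L)\bigr)&\text{if }u\ge0,\\[2pt]
(v-\beta,\ v),\quad v=\psi(u)\wedge\dfrac{\tau+s}{2n},&\text{if }u<0.\end{cases}
\]
Since $\tilde z\ge n$ on $[0,\infty)$, we have $v_+-v_-\le\beta$ in the first line. In the second line $0<v\le\psi(0)\wedge L\le\beta$, so $-L\le v_-\le0$. Thus, for $\sigma\in[0,L/2)$, the job is counted by $Y(\sigma)$ exactly when $v_-\le\sigma<v_+$.

To check the densities, note that ${\rm d}s=V(u)\dd u\le C\dd\varphi(u)\le Cn\dd u$ on $P$. So each of the maps that send $s$ to
\[
u,\qquad u+b,\qquad u+L,\qquad\varphi^{-1}(\varphi(u)+d),\qquad(\tau+s)/(2n)
\]
carries Lebesgue measure to a measure of density at most $Cn$ on $(-\infty,2L]$. For the fourth map, the mass of an interval $H$ is at most $C|\varphi(H)|\le Cn|H|$. Hence $(P,v_-,v_+)$ is an interval system.

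\emph{The estimate.} On $[0,L/2)$,
\[
Y(\sigma)=M(\sigma)+\int_{\{u\le\sigma,\ T(u)\ge0\}}\vartheta\{\psi(u)>\sigma\}\,V(u)\dd u,
\]
and $\vartheta\{\psi(u)>\sigma\}\le k(\sigma-u)$ for $0\le u\le\sigma$. The restriction $T(u)\ge0$ is void in case~(ii). Let $\Delta=|V-\kappa\tilde z|$. Subtracting $\kappa$ times~\eqref{linear}, we get $\Delta\le(k*\Delta+M)^+$ in case~(i), and $\Delta\le(k*\Delta-M)^+$ in case~(ii). By Lemma~\ref{l.size}(i) and Corollary~\ref{c.gron}, we have $\Delta\le x<n/4$ on $[0,L/2)$, outside an event of the stated probability.

In case~(i) it follows that $V\ge Y$. As $V\ge\tilde z$, Condition~\eqref{present} implies $\sigma<\psi(u)$. So $\Phi y\le y$ on $[\tau,9\tau/8)$, and $Z\le y$ by Lemma~\ref{l.comp}. For $\sigma\ge0$, the inequality $V\ge\kappa\tilde z$ gives $\varphi(\sigma)\le\tau+(T(\sigma)-\tau)/\kappa$. Therefore
\[
y(T(\sigma))\le\kappa z(\varphi(\sigma))+x\le z_\kappa(T(\sigma))+x .
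\]

In case~(ii) we have $V\le Y$ and $V\le\kappa\tilde z\le\tilde z$, and $\sigma<\psi(u)$ implies~\eqref{present}. So $y\le\Phi y$ on $[\tau,9\tau/8)$. Lemma~\ref{l.comp} gives $\Phi y\le Z$, and $y\ge z_\kappa-x$ as above. For $s_0>0$, build $y$ from the arrivals after $s_0$, shifted in time, and extend it by zero to $[0,s_0)$ before applying Lemma~\ref{l.comp}.
\end{proof}

\begin{lem}\label{l.iter}
There is an absolute $\delta\in(0,1/5]$ with the following property. Let $0<\tau_1\le t$, $n=z(\tau_1)\ge\sqrt t$ and $s_0\ge0$. Outside an event of probability at most $Ce^{-cn^2/t}$:
\begin{enumerate}
\item[(i)] if $Z\le z+9n$ on $[0,\tau_1)$, then $Z\le z+25n$ on $[0,t]$;
\item[(ii)] if $Z(s_0+\cdot)\ge z-\delta n$ on $[0,\tau_1)$, then $Z(s_0+\cdot)\ge z-n/2$ on $[0,t]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma>0$ and $\kappa=1\pm\gamma/z(\tau)\ge1/2$. By concavity, on $[0,\infty)$,
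\begin{equation}\label{bar}
z_\kappa\ge z+\gamma\ \text{ if }\kappa>1,\qquad z_\kappa\le(z-\gamma)^+\ \text{ if }\kappa<1 .
\end{equation}
Let $s\in[\tau,\tau+h]$ and $v=\tau+(s-\tau)/\kappa\in[\tau,\tau+2h]$. Then $s-v=(\kappa-1)(v-\tau)$, and
\[
z_\kappa(s)-z(s)-(\kappa-1)z(\tau)=(\kappa-1)\bigl(z(v)-z(\tau)\bigr)-\bigl(z(s)-z(v)\bigr).
\]
The right side is $(\kappa-1)(v-\tau)$ times the difference of two chord slopes of $z$ in $[\tau,\tau+2h]$. Writing $z'$ for the right derivative, we get
\begin{equation}\label{loss}
|z_\kappa(s)-z(s)|\le\gamma(1+\eps),\qquad\eps=2h\,\frac{z'(\tau)-z'(\tau+2h)}{z(\tau)} .
\end{equation}
Let $h\le\tau/8$. By~\eqref{bar}, Lemma~\ref{l.step} and~\eqref{loss}, a one-sided error bound $\gamma$ on $[0,\tau)$ extends to the bound $\gamma(1+\eps)+x$ on $[0,\tau+h)$, outside an event of probability $Ce^{-cx^2/\tau}$.

Let $l_0$ be the least integer with $2^{l_0}\tau_1>t$. For $l=l_0,\dots,1$, put $t_l=2^{l_0-l}\tau_1\le2^{1-l}t$. Cut $[t_l,2t_l)$ into $8l^2$ steps of equal length $h$, and use $x=\delta n2^{-l/4}$ on each. The corresponding numbers $\eps$ telescope, and their sum is at most
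\[
4h\,z'(t_l)/z(t_l)\le4h/t_l=1/(2l^2).
\]
The sum over all $l$ is less than $1$. Starting from $\gamma_0$, the successive values of $\gamma$ are deterministic and never exceed
\[
e\Bigl(\gamma_0+\delta n\sum_{l\ge1}8l^22^{-l/4}\Bigr).
\]
Choose $\delta$ so that this is at most $n/2$ for $\gamma_0=\delta n$. It is then at most $25n$ for $\gamma_0=9n$. Since $z(\tau)\ge n$ at every step, $\kappa$ stays in $[1/2,26]$ and $x\le z(\tau)/5$, as required. The total exceptional probability is at most
\[
\sum_{l\ge1}Cl^2\exp(-c2^{l/2}n^2/t)\le Ce^{-cn^2/t}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t.rate}}
We claim that, for $0<n\le t$,
\begin{equation}\label{final}
\BP\Bigl(\sup_{s\le t}|Z(s)-z(s)|>25n\Bigr)\le Ce^{-cn^2/t}.
\end{equation}
We may assume that $n^2/t\ge2/\delta$, and hence that $n\ge2/\delta$. When it exists, let $\tau_i$ be the first time at which $z=in$. The following bounds hold outside an event of probability $Ce^{-cn^2/t}$.

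\emph{Upper bound.} If $z(t)\le n$, apply Lemma~\ref{l.up} with $\tau=t$; almost surely no job arrives at time $t$. Otherwise $n\le\tau_1<t$. Lemma~\ref{l.up} with $\tau=\tau_1$, followed by Lemma~\ref{l.iter}(i), gives $Z\le z+25n$ on $[0,t]$.

\emph{Lower bound.} There is nothing to prove if $z(t)\le3n$. Otherwise $\tau_1<\tau_3<t$. Put $s_0=2\tau_3$. Lemma~\ref{l.low} with $x=\delta n/2$ gives
\[
Z(s_0+\cdot)\ge n-\delta n\ge z-\delta n\quad\text{on }[0,\tau_1).
\]
By Lemma~\ref{l.iter}(ii), $Z(s)\ge z(s-s_0)-n/2$ for all $s\le t$, the case $s<s_0$ being trivial. By concavity, $z(s)-z(s-s_0)\le z(s_0)\le6n$. Hence $Z\ge z-7n$ on $[0,t]$, and~\eqref{final} is proved.

Taking $n=x/25$ gives the tail bound for $x\le25t$. Let $E(t)$ be the number of arrivals up to time $t$. On $[0,t]$ we have $|Z-z|\le\max\{E(t),t\}$. For $x>25t$ the probability is therefore at most
\[
\BP(E(t)>x)\le e^{(e-1)t-x}\le e^{-x/2}.
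\]
The bound on the mean follows by integration if $t\ge1$. If $t<1$, the mean is at most $2t\le2\sqrt t$. \qed

\end{document}
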